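\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{hypothesis}[definition]{Hypothesis}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
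\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{On the factorisation of equivariant $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question of Burns and Sano, refined by Daoud, asks whether every Euler system of the natural positive rank is a multiple of the system given by the determinant of Galois cohomology. In rank zero, which is the rank of $p$-adic $L$-functions, the answer is negative. We prove that the determinant has a different rigidity property there: it is irreducible, and products of such determinants factorise uniquely. As a consequence, the divisibility in the equivariant main conjecture that congruence methods aim at, even when known only for a product of $L$-functions, implies the full main conjecture for each factor. We also deduce that Stickelberger elements are irreducible in a cofinal family of group rings. We assume residual irreducibility and mild conditions on eigenvalues, but neither a large Galois image, nor the weak Leopoldt conjecture, nor the vanishing of a $\mu$-invariant.
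\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A main conjecture asserts that an analytic $p$-adic $L$-function $L$ agrees, up to a unit, with the determinant $\cL$ of a Selmer complex. Congruences between automorphic forms can show that $L$ divides $\cL$, and frequently they do so only for a product of several $L$-functions. A second input is then used to obtain equality and to separate the factors. For Mazur and Wiles \cite{MW} equality comes from the class number formula. Skinner and Urban \cite{SU} work over an imaginary quadratic field, and use Kato's Euler system \cite{Kato} to descend to $\QQ$. For most motives neither input is available.

Burns and Sano \cite{BS} attached a module of `basic' Euler systems to the determinant of the cohomology of a $p$-adic representation, and Daoud \cite{Daoud} asked whether, in positive rank, there are any others. Under the weak Leopoldt conjecture and the vanishing of $\mu$-invariants, he showed that this question amounts to a family of Iwasawa-theoretic divisibilities. It has since been studied for $\mathbb{G}_m$ by Bullach, Burns, Daoud and Seo \cite{BBDS}, and for general representations by Bullach and Burns \cite{BB} and by Sakamoto and Kurihara \cite{SK}. Xu \cite{Xu} has removed the big image hypothesis from the part of the Euler system argument that concerns $\mu$-invariants.

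The elements that one can most often construct, such as Stickelberger elements and modular symbols, form Euler systems of rank \emph{zero}. These are not scarce (Remark \ref{not-scarce}), and their existence alone does not bound a Selmer group.

In this article we prove a structure theorem in rank zero. It says that the basic system of an irreducible representation behaves as a prime. This is an analogue of the expectation that cuspidal $L$-functions are primitive in the Selberg class and that factorisation in that class is unique (see \cite{CG}). It shows that the second input described above can be dispensed with, provided that the first is known equivariantly.

To prove it we adjoin tamely ramified variables and pass to a limit, as Taylor and Wiles do in \cite{TW}. The ultrafilter form of this device has been applied to Selmer groups by Sweeting \cite{Sweeting} and by Loeffler and Zerbes \cite{LZ}. The closest precedent is \cite{Xu}, which builds on work of Fan and Wan and of OpenAI (see \cite[\S1.7]{Xu}). There a generic character separates a representation from its dual, and Zariski density of cocycle values makes a Bockstein map generic. Our Lemma \ref{density} is of that kind, and the first step in \S\ref{choice} follows the construction of core vertices by Mazur and Rubin \cite{MR}. The new point is that the leading form of the limit of $\cL$ can be made \emph{irreducible}. This form is the determinant of a block matrix whose diagonal blocks we cannot control by the Chebotarev theorem, so we need a configuration of primes that works whatever those blocks are.

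\subsection{Notation and set-up}

\subsubsection{Arithmetic}
Let $p$ be an odd prime, $K$ a number field, and $\cO$ the ring of integers of a finite extension of $\QQ_p$, with residue field $\FF$. Let $K_\infty=\bigcup_n K_n$ be the cyclotomic $\ZZ_p$-extension and $\Gamma$ its Galois group. As in \cite{Daoud}, we assume that $K_\infty$ is disjoint from the Hilbert class field of $K$. Let $S$ be a finite set of places containing the archimedean and $p$-adic ones.

We write $\Omega$ for the set of finite abelian $p$-extensions of $K$ that are unramified at $S$. For $E\in\Omega$ we put $\cG_E=\Gal(E/K)$, we let $S(E)$ be the union of $S$ and the primes ramified in $E$, and we define the local ring
\[ \Lambda_E=\cO[[\Gal(EK_\infty/K)]]=\cO[\cG_E][[\Gamma]]. \]
For $E\subseteq E'$ we write $\pi_{E'/E}:\Lambda_{E'}\to\Lambda_E$ for the projection. A character $\psi$ of some $\cG_E$ cuts out a field $E_\psi$, and we let $\cO_\psi$ be the normalisation of $\cO[\psi]$. For a family $a=(a_E)_E\in\prod_{E\in\Omega}\Lambda_E$ we put $a^\psi=\psi(a_{E_\psi})\in\cO_\psi[[\Gamma]]$.

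\subsubsection{Selmer complexes}
By a \emph{critical representation} we mean a finite free $\cO$-module $T$ with a continuous action of $G_K$ unramified outside $S$, together with $G_{K_v}$-stable saturated submodules $T_v^+$ for $v\mid p$, such that
\[ \sum_{v\mid p}[K_v:\QQ_p]\operatorname{rank}T_v^+=\sum_{v\mid\infty}\operatorname{rank}H^0(K_v,T). \]
We put $\overline T=T\otimes\FF$ and $T_E=T\otimes\Lambda_E$, where $G_K$ acts on $\Lambda_E$ by the inverse of the tautological character. Following Nekov\'a\v r \cite{Nekovar}, we let $C_E(T)$ be the mapping fibre of
\[ \RG(\cO_{K,S(E)},T_E)\oplus\bigoplus_v U_v\longrightarrow\bigoplus_v\RG(K_v,T_E), \]
where $v$ runs over the finite places in $S(E)$. Here $U_v$ is $\RG(K_v,T_v^+\otimes\Lambda_E)$ if $v\mid p$, the unramified complex $[T_E^{I_v}\xrightarrow{\Fr_v-1}T_E^{I_v}]$ for the other $v\in S$, and $\RG(K_v,T_E)$ if $v\notin S$. For $v\notin S(E)$ the Euler factor is
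\[ P_v(T)=\det(1-\Fr_v\mid T_E(-1))\in\Lambda_E. \]
Its image in $\FF[[\Gamma]]$ is non-zero, because $\Fr_v$ is non-trivial in $\Gamma$.

\subsubsection{Algebra}
We write $x\doteq y$ if $x$ is a unit multiple of $y$. An element of a local ring is \emph{irreducible} if it is neither a unit nor a product of two non-units. A polynomial over a factorial ring is \emph{primitive} if its coefficients have no common prime factor.

\subsection{Statement of the main results}

\subsubsection{Euler systems of rank zero}
We fix critical representations $T_1,\dots,T_m$. For $\sigma\in G_{K(\mu_p)}$ we write $d_i(\sigma)$ for the multiplicity of $1$ as a root of the characteristic polynomial of $\sigma$ on $\overline T_i$. The following is assumed throughout.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}
\item[$(\mathrm H_1)$] The $\overline T_i$ are absolutely irreducible and pairwise non-isomorphic.
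\item[$(\mathrm H_2)$] There is $\sigma_0\in G_{K(\mu_p)}$ with $d_i(\sigma_0)=0$ for every $i$.
\end{enumerate}
\end{hypothesis}

Condition $(\mathrm H_2)$ does not require the image to be large. It always holds after twisting the $T_i$ by a totally even character of order prime to $p$ that ramifies at a new prime, and adding the ramified primes to $S$.

By Proposition \ref{square}, $C_E(T_i)$ is represented by a square matrix over $\Lambda_E$, placed in degrees one and two. Its determinant $\cL_E(T_i)$ is well defined up to a unit and generates the Fitting ideal of $H^2(C_E(T_i))$. It is the algebraic $p$-adic $L$-function of $T_i$ over $E$.

\begin{definition}
A family $L\in\prod_{E\in\Omega}\Lambda_E$ is an \emph{Euler system of rank zero} for $T$ if, whenever $E\subseteq E'$,
\[ \pi_{E'/E}(L_{E'})\doteq\Big(\prod_{v\in S(E')\setminus S(E)}P_v(T)\Big)L_E. \]
More generally, a family $a$ is \emph{coherent} if $\pi_{E'/E}(a_{E'})\in a_E\Lambda_E$ whenever $E\subseteq E'$.
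\end{definition}

The family $\cL(T_i)$ is an Euler system of rank zero. It is the counterpart for Selmer complexes of a generator of the basic systems of \cite{BS}.

\begin{remark}\label{not-scarce}
Fix a Frobenius element in $G_K$ for every $v\notin S$, and use it to define $P_v(T)$ also when $v$ ramifies in $E$. Then $\prod_{v\in S(E)\setminus S}P_v(T)$ defines an Euler system of rank zero whose value at $K$ is $1$. So the direct analogue of Daoud's question fails whenever $H^2(C_K(T))\neq0$.
\end{remark}

\subsubsection{The results}

\begin{theorem}[Irreducibility]\label{irreducible}
Let $T$ be one of the $T_i$. Every field in $\Omega$ is contained in a field $F\in\Omega$ such that $\cL_F(T)$ is irreducible in $\Lambda_F$, and its image in $\cO[\Gal(FK_n/K)]$ is irreducible for all large $n$.
\end{theorem}

\begin{theorem}[Unique factorisation]\label{unique}
Let $a$ and $b$ be coherent families such that $a_Eb_E\doteq\prod_{i=1}^m\cL_E(T_i)$ for all $E\in\Omega$. Then there is a subset $I\subseteq\{1,\dots,m\}$ such that
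\[ a^\psi\doteq\prod_{i\in I}\cL(T_i)^\psi,\qquad b^\psi\doteq\prod_{i\notin I}\cL(T_i)^\psi \]
for every character $\psi$ with $\prod_{i=1}^m\cL(T_i)^\psi\neq0$.
\end{theorem}

\begin{theorem}[Separation of main conjectures]\label{separation}
Assume that the functions $d_1,\dots,d_m$ on $G_{K(\mu_p)}$ are pairwise distinct. For each $i$ let $L_i$ be an Euler system of rank zero for $T_i$, and suppose that
\begin{equation}\label{div}
\prod_{i=1}^mL_{i,E}\quad\text{divides}\quad\prod_{i=1}^m\cL_E(T_i)\quad\text{in }\Lambda_E\text{ for all }E\in\Omega.
\end{equation}
Then $L_{i,E}\doteq\cL_E(T_i)$ for every $i$ and every $E\in\Omega$.
\end{theorem}

In \S\ref{applications} we apply these results to Stickelberger elements and to elliptic curves over arbitrary number fields.

\begin{remark}
We do not prove \eqref{div} for any analytic family, so Theorem \ref{separation} is a reduction and does not by itself establish a new case of a main conjecture. Some condition on the $d_i$ is needed in it. Indeed, if $\omega$ is the Teichm\"uller character, then $T$ and $T\otimes\omega^2$ have the same Euler factor at every prime that ramifies in a field of $\Omega$, and so their $L$-functions can be interchanged in \eqref{div}.
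\end{remark}

\section{Limits over auxiliary primes}

In this section and the next we fix $E\in\Omega$ and a non-principal ultrafilter on $\mathbb N$. Limits over $n$, and the phrase `for almost all $n$', refer to this ultrafilter. The abstract group $\fG=G_K^{\mathbb N}$ acts on $G_K$-modules through the surjection $(g_n)\mapsto\lim g_n$, and contains $G_K$ as the constant sequences.

\subsection{The set-up}

Choose a finite set $S'\supseteq S(E)$ such that $\cO_{K,S'}$ has trivial class group. Put
\[ N_j=K\big(\mu_{p^j},(\cO_{K,S'}^\times)^{1/p^j}\big),\qquad N=\bigcup_jN_j,\qquad \ord=\sum_{v\in S',\,v\nmid\infty}\ord_v. \]
Replacing $\sigma\in G_{K(\mu_p)}$ by its prime-to-$p$ component in $\overline{\langle\sigma\rangle}$ does not change $d_i(\sigma)$. We call the resulting elements \emph{$p$-regular}. They fix $EN$, and we take $\sigma_0$ to be $p$-regular.

\begin{lemma}\label{cft}
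Let $\zeta$ generate $\mu_{p^j}$ and let $e\in\ZZ$. Suppose that a Frobenius element at $q\notin S'$ fixes $\zeta$ and multiplies $\alpha^{1/p^j}$ by $\zeta^{e\ord\alpha}$ for all $\alpha\in\cO_{K,S'}^\times$. Then there is a character $\chi:G_K\to\ZZ/p^j$, unramified outside $q$ and surjective on inertia at $q$, with $\chi(\Fr_v)=e$ for all finite $v\in S'$.
\end{lemma}

\begin{proof}
Let $\lambda:\cO_q^\times\to\ZZ/p^j$ be the power residue symbol, normalised by $\zeta$. The character $e\ord-\lambda$ of $\prod_{v\in S'}K_v^\times\times\prod_{v\notin S'}\cO_v^\times$ kills $\cO_{K,S'}^\times$, and the quotient by this subgroup is the id\`ele class group.
\end{proof}

An \emph{auxiliary prime} $q$ is a sequence of primes $q_n\notin S'$, with chosen places of $\overline K$ above them and with characters $\chi_{q,n}:G_K\to\ZZ/p^{j(n)}$ as in Lemma \ref{cft}, where $j(n)\to\infty$. It has a limit character $\chi_q:\fG\to\ZZ_p$ and a Frobenius element $\varphi_q\in\fG$. It also has a tame inertia generator $\tau_q\in\fG$, which we normalise by a fixed basis of $\ZZ_p(1)$. Different auxiliary primes are always chosen to differ at every $n$.

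\subsubsection{Silent primes}
Let $e$ be the order of the image of $G_K$ in $\prod_i\Aut(\overline T_i)$. Since $p$ is odd, $K^\times/p^n$ injects into $K(\mu_{p^n})^\times/p^n$. Hence there is $g_n\in G_{K(\mu_{p^n})}$ that multiplies $\alpha^{1/p^n}$ by $\zeta^{\ord\alpha}$ for each $\alpha\in\cO_{K,S'}^\times$. Choose $q_n$ with Frobenius $\sigma_0g_n^e$ on $N_n$ and on the $\overline T_i$. We call the resulting auxiliary prime \emph{silent}. Its local cohomology with coefficients in $\overline T_i$ vanishes, its Euler factors are units, and $\chi_q(\Fr_v)=e\ne0$ for $v\mid p$.

We fix two silent primes $r_1,r_2$. For $K\subseteq E'\subseteq E$ we put
\[ R_{E'}=\Lambda_{E'}[[\ZZ_p^2]]=\Lambda_{E'}[[y_1,y_2]]. \]
The group $\fG$ acts on this ring by the inverse $\theta$ of the tautological character, whose component in $\ZZ_p^2$ is $(\chi_{r_1},\chi_{r_2})$, and $y_j=\theta(\tau_{r_j})-1$. The ring $R_{E'}$ is reduced and Cohen--Macaulay of dimension four. Its only height one prime containing $p$ is the kernel $\fp$ of the map to $\FF[[\Gamma]][[y_1,y_2]]$. We write $k_0$ for the residue field at $\fp$. Every minimal prime lies in $\fp$, so $R_{E'}$ injects into $R_{E',\fp}$. For a character $\psi$ we put $R_\psi=\cO_\psi[[\Gamma]][[y_1,y_2]]$, a factorial ring.

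Finally, we let $H$ be the normal subgroup of elements of $\fG$ that act trivially on $EN$ and on all $T_i$ and are killed by $\chi_{r_1}$ and $\chi_{r_2}$.

\subsubsection{Active primes}
We build a finite ordered set $Q$ of \emph{active} primes, each with a silent \emph{companion}. Given $Q$, and an element $g=(g_n)$ that either lies in $H$ or is $p$-regular, we adjoin an active prime $q$ \emph{of type $g$} as follows.

First choose its companion. Next choose a finite Galois extension $F_n/K$, unramified at all companions, which contains $EN_n$ and the fields cut out by $T_i/p^n$, $\chi_{r_1,n}$ and $\chi_{r_2,n}$. We also require every $1$-cocycle of the following kind to factor through $\Gal(F_n/K)$: it is unramified outside $S(E)$ and the $n$-th terms of $r_1$, $r_2$ and $Q$, and it has values in $T_i\otimes A$ or in $\Hom_A(T_i\otimes A,A(1))$, where $A$ is a quotient of $\Lambda_E[(\ZZ/p^n)^2]$ killed by the $n$-th power of the maximal ideal. There are only finitely many such cocycles.

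Now choose $q_n$ whose Frobenius is $g_n$ on $F_n$, has value $1$ under the character of the new companion, and has value $0$ under those of the earlier companions. This is possible because each companion is totally ramified in its own field and unramified in the others. Lemma \ref{cft}, with $e=0$, makes $q$ an auxiliary prime. We put $d_{i,q}=d_i(g)$ if $g$ is $p$-regular and $d_{i,q}=\operatorname{rank}T_i$ if $g\in H$.

\subsection{Leading forms}

Let $\bA_{E'}$ be the completed group ring over $R_{E'}$ of $\ZZ_p^{2|Q|}$, with one factor for each active prime and each companion, and extend $\theta$ accordingly. For $q\in Q$ put
\[ s_q=\theta(\varphi_q)-1,\qquad t_q=\theta(\tau_q)-1. \]
The elements $\varphi_q$ and $\tau_q$ are trivial in $\cG_E\times\Gamma\times\ZZ_p^2$. The values of the companion characters on the $\varphi_q$ form a unitriangular matrix, so the $\varphi_q$ and $\tau_q$ map to a basis of $\ZZ_p^{2|Q|}$. Thus
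\[ \bA_{E'}=R_{E'}[[s_q,t_q:q\in Q]]. \]
We let $J$ be the ideal generated by all $s_q$ and $t_q$. Degrees and constant terms will refer to these variables.

Let $E'(n)\in\Omega$ be the compositum of $E'$ and the fields of all the $n$-th auxiliary characters. Then $\Lambda_{E'(n)}$ is the quotient of $\bA_{E'}$ by an ideal that tends to zero. Lifting to the compact ring $\bA_{E'}$ and taking the limit therefore defines a ring homomorphism $\prod_n\Lambda_{E'(n)}\to\bA_{E'}$. For a family $a$ we put
\[ \widehat a_{E'}=\lim a_{E'(n)}\in\bA_{E'}. \]
Using only the silent characters, we similarly obtain $a^\circ_{E'}\in R_{E'}[[s_q:q\in Q]]$.

\begin{lemma}\label{relations}
Let $L$ be an Euler system of rank zero for $T_i$.
\begin{enumerate}
\item For $q\in Q$, the series $\widehat L_{E'}|_{t_q=0}$ is divisible by $s_q^{d_{i,q}}$.
\item One has $\widehat L_{E'}|_{t=0}\doteq L^\circ_{E'}\prod_qs_q^{d_{i,q}}$ and $L^\circ_{E'}|_{s=y=0}\doteq L_{E'}$.
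\item The image of $\widehat L_E$ in $\bA_{E'}$ is a unit multiple of $P\widehat L_{E'}$, where $P$ is independent of $L$ and has constant term outside $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the limits of the norm relations. The Euler factor at an active prime of type $g$ tends to $\det(1-(1+s_q)g\mid T_i)\doteq s_q^{d_{i,q}}$. Those at silent primes are units, and those at $S(E)\setminus S(E')$ are non-zero in $\FF[[\Gamma]]$.
\end{proof}

We abbreviate $\cL(T_i)$ to $\cL_i$. The element $\widehat\cL_{i,E'}$ is the determinant of the limit $\widehat C$ of the complexes $C_{E'(n)}(T_i)$ (see \S\ref{limits}). Compactly supported cohomology vanishes in degree three, by duality and $(\mathrm H_2)$. Hence $H^2(\widehat C)$ surjects onto the sum of the local $H^2$ at the active primes, which by Lemma \ref{patch}(2) is $\bigoplus_q(\bA_{E'}/(s_q,t_q))^{d_{i,q}}$. Taking Fitting ideals gives
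\[ \widehat\cL_{i,E'}\in\prod_{q\in Q}(s_q,t_q)^{d_{i,q}}. \]
Put $\nu_i=\sum_qd_{i,q}$, and let $\Delta_{i,E'}\in R_{E'}[s,t]$ be the part of $\widehat\cL_{i,E'}$ of degree $\nu_i$. It is homogeneous of degree $d_{i,q}$ in each pair $(s_q,t_q)$. By Lemma \ref{relations}(3), its image $\overline\Delta_i$ in $k_0[s,t]$ is independent of $E'$ up to $k_0^\times$.

\begin{proposition}\label{key}
Any set $Q$ can be enlarged, by at least two primes with types in $H$, so that
\begin{enumerate}
\item the forms $\overline\Delta_1,\dots,\overline\Delta_m$ are irreducible and pairwise non-proportional;
\item for every $i$ and every character $\psi$ of $\cG_E$, the form $\psi(\Delta_{i,E_\psi})\in R_\psi[s,t]$ is primitive.
\end{enumerate}
\end{proposition}

\section{Irreducibility of leading forms}

In this section we prove Proposition \ref{key}. A \emph{test prime} $\fq$ is either the prime $\fp$ of $R_E$, or, for a character $\psi$ of $\cG_E$, a height one prime of $R_{E_\psi}$ that contains $\ker\psi$ but not $p$. We write $E'$ for $E$ or $E_\psi$ accordingly, and $k$ for the residue field at $\fq$. We consider the $k[\fG]$-modules
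\[ M_i=T_i\otimes k(\theta),\qquad M_i^*=\Hom_k(M_i,k(1)). \]
When only one index $i$ is involved we omit it, and we write $d=\dim M$.

\subsection{Reinterpreting the leading form}

For $q\in Q$ let $M_q$ be the space of $\varphi_q$-invariants in $M$. By Lemma \ref{patch}(2), evaluation at $(\tau_q,\varphi_q)$ identifies the sum of the local $H^1$ at the active primes with
\[ V=\bigoplus_{q\in Q}(M_q\oplus M_q). \]
Let $\Sel^Q(M)$ be the space of global classes, in the limit cohomology, that come from $H^1(U_v)$ at each finite $v\in S(E')$, are arbitrary at $Q$, $r_1$ and $r_2$, and are unramified elsewhere. Define $\Sel^Q(M^*)$ in the same way with the orthogonal conditions at $S(E')$. Let $\Sel_Q(M)$ and $\Sel_Q(M^*)$ be the \emph{strict groups}, consisting of the classes that are trivial at $Q$. By Poitou--Tate duality, the image $W\subseteq V$ of $\Sel^Q(M)$ is the exact annihilator of the image of $\Sel^Q(M^*)$.

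\begin{lemma}\label{classical}
Let $C=\widehat C\otimes k$, where $J$ acts on $k$ as zero. Then $H^1(C)=\Sel^Q(M)$, and there is an exact sequence
\[ 0\to\Hom_k(\Sel_Q(M^*),k)\to H^2(C)\to\bigoplus_{q\in Q}M_q\to0. \]
In particular $\dim\Sel^Q(M)=\nu+\dim\Sel_Q(M^*)$.
\end{lemma}

\begin{proof}
The local complexes at silent primes are acyclic, and the companions can be omitted from the ramification set. We claim that for each finite $v\in S(E')$ the map $H^j(U_v)\to H^j(K_v,M)$, with coefficients in $k$, is bijective for $j=0$ and injective for $j=1$, and that $H^2(U_v)=0$. The first two properties identify $H^1(C)$. The third gives the exact sequence, by the triangle $\RG_c\to C\to\bigoplus_vU_v$, global duality, and the vanishing of $H^0(K,M^*)$. The last assertion follows since $C$ has Euler characteristic zero.

Let $v\mid p$. By local duality it suffices to show that $G_{K_v}$ has no non-zero invariants on $T'\otimes k(\theta^{\pm1})$, for any $\cO$-lattice $T'$ with an action of $G_{K_v}$. If it had, the values of $\theta$ on $G_{K_v}$ in $R_{E'}/\fq$ would be integral over $\cO$. Inertia at $v$ has open image in $\Gamma$, and $\chi_{r_1}(\Fr_v)\neq0$. Hence $R_{E'}/(\fq,p,y_2)$ would be artinian, whereas $R_{E'}/\fq$ has dimension three.

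Let $v\nmid p$. If $\fq=\fp$, the eigenvalues of a Frobenius element at $v$ are transcendental over $\FF$, so both complexes are acyclic. If $k$ has characteristic zero and $v\in S$, then $U_v$ is the unramified complex of $M$, and the claim is clear. In the remaining case $\psi$ is ramified at $v$, so inertia acts on $M$ through a non-trivial character and the local cohomology vanishes.
\end{proof}

Define a matrix of linear forms $Z:V\to\bigoplus_qM_q$ by
\[ Z((u_q,v_q)_q)=(s_qu_q-t_qv_q)_q. \]
If both strict groups vanish, then $\dim W=\nu$ and we can put $\delta_Q=\det(Z|_W)\in k[s,t]$, which is defined up to $k^\times$. If moreover $\delta_Q\ne0$, we call $Q$ \emph{non-degenerate} at $\fq$.

\begin{lemma}\label{bockstein}
The image of $\Delta_{E'}$ in $k[s,t]$ is non-zero if and only if $Q$ is non-degenerate at $\fq$. In that case it is proportional to $\delta_Q$.
\end{lemma}

\begin{proof}
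Localise $\widehat C$ at $(\fq,J)$ and take a minimal model. This is a square matrix of size $\nu+\dim\Sel_Q(M^*)$ with entries in the maximal ideal. If $\Sel_Q(M^*)\ne0$, the image of its determinant in $k[[s,t]]$ has order greater than $\nu$.

Otherwise, represent localisation at $Q$ by a chain map to the sum of the Koszul complexes of Lemma \ref{patch}(2). By Lemma \ref{classical} and Nakayama's lemma this map is an isomorphism in degree two. The differential of the minimal model is thus identified with the composite of the degree one component and $Z$. Modulo $\fq$, its linear part is $\Sel^Q(M)\to V\xrightarrow{Z}\bigoplus_qM_q$. The determinant of this map is zero if $\Sel_Q(M)\neq0$, and is $\delta_Q$ otherwise.
\end{proof}

\subsection{Adjoining one prime}

The group $H$ acts trivially on $M_i$ and $M_i^*$, so cohomology classes can be evaluated on it.

\begin{lemma}\label{density}
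The evaluation homomorphism
\[ H\longrightarrow\mathcal E:=\bigoplus_{i=1}^m\Hom_k(\Sel^Q(M_i),M_i)\oplus\Hom_k(\Sel^Q(M_i^*),M_i^*) \]
has Zariski dense image.
\end{lemma}

\begin{proof}
Since $\fq$ has height one, some $y_j$ is not in $\fq$. The element $\tau=\tau_{r_j}$ is central in $\fG/H$. It acts on each $M_i$ by $c=1+y_j\neq\pm1$ and on each $M_i^*$ by $c^{-1}$. Together with $(\mathrm H_1)$, this shows that these $2m$ modules are absolutely irreducible and pairwise non-isomorphic. It also shows that $H^1(\fG/H,-)$ vanishes on each of them. By Lemma \ref{patch}(1), every non-zero Selmer class therefore has non-zero restriction to $H$.

The $k$-span of the image is a submodule of the semisimple module $\mathcal E$. If it were proper, it would be killed by a non-zero equivariant map to some $M_i$ or $M_i^*$. Such a map is evaluation at a non-zero Selmer class, which is a contradiction. So the image is a subgroup that spans $\mathcal E$. In characteristic zero this implies density.

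In characteristic $p$ we have $k=k_0$, and $c$ has infinite order. The closure of the image over $\overline k$ is an algebraic subgroup stable under $\tau$, and hence under $\mathbb G_m$ acting with weights $\pm1$. If it is proper, the quotient is a non-trivial connected unipotent group, so some non-zero additive polynomial vanishes on it. We may take this polynomial to be an eigenvector for $\mathbb G_m$. It then has the form $\sum_l\lambda_lx_l^{p^f}$ for a single $f$, and so is a power of a linear form over $\overline k$. This contradicts the fact that the image spans.
\end{proof}

Suppose now that both strict groups vanish. Then $W=\Sel^Q(M)$, and $V/W$ is dual to $\Sel^Q(M^*)$. Evaluation at $h\in H$ thus gives maps
\[ \beta:W\to M,\qquad \overline\iota:M\to V/W, \]
the second being the transpose of evaluation on $\Sel^Q(M^*)$, with the sign dictated by global reciprocity. Let $\iota:M\to V$ be any linear lift of $\overline\iota$.

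\begin{lemma}\label{add}
Adjoin an active prime $q$ of type $h$, and write $(s_*,t_*)$ for its variables. The strict groups still vanish, and there is $Y\in\End(M)$ such that the new space $W$ is
\[ \{(w+\iota u,\ u,\ \beta w+Yu):w\in W,\ u\in M\}\subseteq V\oplus M\oplus M. \]
Consequently the following hold.
\begin{enumerate}
\item If $\delta_Q\neq0$, then
\[ \delta_{Q\cup\{q\}}=\delta_Q\cdot\det\big(s_*-t_*(Y-\beta(Z|_W)^{-1}Z\iota)\big). \]
In particular $\delta_{Q\cup\{q\}}|_{t_*=0}=s_*^d\delta_Q$, so non-degeneracy is preserved.
\item Let $z$ be a point of $(\mathbb P^1)^Q$ over an extension of $k$, and let $\kappa_z:\ker(Z|_W)\to\coker(Z|_W)$ be the map induced at $z$ by $Z\iota\beta$. At $z$ and generic $(s_*:t_*)$, the kernel of the new matrix has dimension at most $\dim\ker\kappa_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strict groups can only decrease. The map $\Sel^{Q\cup\{q\}}(M)\to M$ given by $x\mapsto x(\tau_q)$ has kernel $\Sel^Q(M)$, and it is surjective by the dimension formula in Lemma \ref{classical}. By the choice of the fields $F_n$, classes in $\Sel^Q(M)$ and $\Sel^Q(M^*)$ take the same value at $\varphi_q$ as at $h$. Global reciprocity against $\Sel^Q(M^*)$ now shows that a class $x$ with $x(\tau_q)=u$ has image in $\iota u+W$. There is a unique such class with image $\iota u$, and we let $Yu$ be its value at $\varphi_q$. This proves the description of the new space.

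The new matrix is therefore
\[ \begin{pmatrix}Z|_W&Z\iota\\-t_*\beta&s_*-t_*Y\end{pmatrix}. \]
Claim (1) follows by taking the Schur complement of the upper left block. For (2), put $s_*=1$. The Schur complement of the lower right block is $Z|_W+t_*Z\iota\beta+O(t_*^2)$. Its generic rank is at least the sum of the ranks of $Z|_W$ and $\kappa_z$.
\end{proof}

The map $Z$ is surjective at every point $z$. Hence, for generic $(\beta,\overline\iota)$,
\begin{equation}\label{genericrank}
\operatorname{rank}\kappa_z=\min\{d,\dim\ker(Z|_W)\}.
\end{equation}
By Lemma \ref{density} we can choose $h$ to satisfy any finite number of non-empty Zariski open conditions on the pairs $(\beta,\overline\iota)$, for all $i$ at once, even if the conditions are defined over an extension of $k$. We have no control over $Y$.

\subsection{The proof of Proposition \ref{key}}\label{choice}

\subsubsection{Primitivity}
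Fix $i$ and a test prime $\fq$. By Lemma \ref{density}, a non-zero class in a strict group is non-zero at some $h\in H$, and adjoining a prime of type $h$ makes that group smaller. So we can make both strict groups vanish. If then $\delta_Q=0$, Lemma \ref{add}(2) and \eqref{genericrank} allow us to lower the corank of $Z|_W$ at the generic point. After finitely many steps $Q$ is non-degenerate at $\fq$, and it remains so when further primes with types in $H$ are adjoined.

We first do this for $\fp$ and every $i$. Then $\psi(\Delta_{i,E_\psi})$ is non-zero modulo the uniformiser of $\cO_\psi$. Its coefficients have finitely many common prime factors, so by Lemma \ref{bockstein} the set $Q$ is non-degenerate at all but finitely many test primes. We treat these in turn. This gives a set $Q_0$ that is non-degenerate at every test prime for every $i$. Claim (2) holds for $Q_0$ and for all the enlargements below.

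\subsubsection{The final configuration}
From now on $\fq=\fp$. Adjoin $\ell=2\max_i(\operatorname{rank}T_i)^2$ primes of type $h=1$, label them $1,\dots,\ell$, and call the resulting set $Q_1$. For these primes $\beta$ and $\overline\iota$ vanish. So, for each $i$, Lemma \ref{add} gives
\[ W=W_0\oplus\bigoplus_{j=1}^{\ell}\{(u,Y_ju):u\in M\}, \]
where $W_0$ belongs to $Q_0$ and the $Y_j$ are certain endomorphisms of $M$.

We adjoin one more prime. Write its map $\beta$ as $(\beta_0,B_1,\dots,B_\ell)$, and choose the lift $\iota$ to have $j$-th component $u\mapsto(0,C_ju)$. The entries of the endomorphisms $B_j$ and $C_j$ of $M$ are independent coordinates on $\mathcal E$. By Lemma \ref{add}(1), the resulting form is
\begin{equation}\label{star}
\delta=\delta_{Q_1}\cdot\det\big(s_*-t_*(Y'+\Phi)\big),\qquad \Phi=\sum_{j=1}^{\ell}t_jB_j(s_j-t_jY_j)^{-1}C_j,
\end{equation}
where $Y'$ is a matrix of rational functions in the variables of $Q_0$ alone. We choose the type of the last prime so that the following hold for every $i$.
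\begin{enumerate}
\item[(a)] The map $\kappa_z$ is bijective at the generic point $z$ of each component of the divisor $\delta_{Q_1}=0$ in $(\mathbb P^1)^{Q_1}$.
\item[(b)] The families $(B_jC_j)_{1\le j\le d^2}$ and $(B_jC_j)_{d^2<j\le2d^2}$ are bases of $\End(M)$.
\item[(c)] The value of $\tr(B_1C_1)$ differs from its values for the other indices $i$.
\end{enumerate}
Conditions (b) and (c) are clearly open and non-empty. For (a), take $q$ such that the equation of the component involves $(s_q,t_q)$. The component then dominates the product of the other projective lines, so $Z|_W$ becomes invertible when the $q$-th coordinate of $z$ is made generic. This changes at most $d$ rows. Hence $\dim\ker(Z|_W)\le d$ at $z$, and \eqref{genericrank} applies.

\subsubsection{Irreducibility}
Every factor of $\delta$ is homogeneous in each pair of variables. An irreducible factor that does not involve $(s_*,t_*)$ divides $\delta_{Q_1}$, as one sees by putting $t_*=0$. Such a factor is excluded by (a) and Lemma \ref{add}(2).

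Let $\mathbb K$ be an algebraic closure of the field generated over $k_0$ by the variables of $Q_0$, and put $s_1=\dots=s_\ell=1$. By \eqref{star} it remains to show that $\det(\lambda-Y'-\Phi)$ is irreducible as a polynomial in $\lambda$ over $\mathbb K(t_1,\dots,t_\ell)$. Suppose that it is a product of two monic polynomials of positive degree. Their coefficients are regular wherever $\Phi$ is, because affine space is normal.

Put $t_j=0$ for $j>2d^2$, and write $\Phi=\Phi'(t')+\Phi''(t'')$ according to the two families in (b). By (b), the rational maps $\Phi'$ and $\Phi''$ to $\End(M)$ are \'etale at the origin. The images of their \'etale loci are therefore dense open sets. Hence, whatever $Y'$ is, there are $\mathbb K$-points $t'_0$ and $t''_0$ in these loci with
\[ Y'+\Phi'(t_0')+\Phi''(t_0'')=0. \]
Fix $t''=t_0''$. The entries of $X=Y'+\Phi$ are then formal coordinates at $t'_0$, and we obtain a factorisation of $\det(\lambda-X)$ in $\mathbb K[[X,\lambda]]$. Both factors reduce to positive powers of $\lambda$ at $X=0$, so neither is a unit. Taking lowest forms gives a non-trivial factorisation of the polynomial $\det(\lambda-X)$. This is impossible, since the generic determinant is irreducible.

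Finally, with all of $s_*,s_1,\dots,s_\ell$ equal to $1$, the logarithmic derivative of $\delta$ with respect to $t_*$ at $t_*=0$ is $-\tr(Y'+\Phi)$. The derivative of this with respect to $t_1$ at $t_1=0$ is $-\tr(B_1C_1)$. So (c) shows that the forms for different $i$ are not proportional. By Lemma \ref{bockstein}, claim (1) follows. \qed

\section{The proofs of the main results}

\subsection{Factorisations in the limit}

Let $Q$ satisfy Proposition \ref{key}, and let $K\subseteq E'\subseteq E$.

\begin{lemma}\label{factor}
Suppose that $a,b\in\bA_{E'}$ satisfy $ab=\prod_{i=1}^m\widehat\cL_{i,E'}$.
\begin{enumerate}
\item There are a unique subset $I$ and a unique unit $\varepsilon$ of $R_{E',\fp}[[s,t]]$ with
\[ a=\varepsilon\prod_{i\in I}\widehat\cL_{i,E'},\qquad b=\varepsilon^{-1}\prod_{i\notin I}\widehat\cL_{i,E'}. \]
In particular the lowest form of $a$ is $x\prod_{i\in I}\Delta_{i,E'}$, where $x\in R_{E',\fp}^\times$ is the constant term of $\varepsilon$.
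\item If $E'=E_\psi$, then $\psi(x)\in R_\psi^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local ring $B=R_{E',\fp}[[s,t]]$ is flat over $R_{E',\fp}$, and its closed fibre is the factorial ring $k_0[[s,t]]$. By Proposition \ref{key}(1), the images of the $\widehat\cL_{i,E'}$ in this fibre are pairwise non-associate primes. So there is a unique $I$ such that $a$ and $f=\prod_{i\in I}\widehat\cL_{i,E'}$ have associate images. Claim (1) is clear if $I$ or its complement is empty.

Otherwise the images of $f$ and $b$ are coprime non-units, and so form a regular sequence. A sequence that is regular on the closed fibre of a flat local map of noetherian rings is itself regular \cite[Cor.\ to Thm.\ 22.5]{Matsumura}. Since $ab\in fB$, we obtain $a=\varepsilon f$. The element $\varepsilon$ is a unit because its image is, and cancelling $f$ gives the formula for $b$.

For (2), both $\psi(x)\prod_{i\in I}\psi(\Delta_{i,E'})$ and $\psi(x)^{-1}\prod_{i\notin I}\psi(\Delta_{i,E'})$ have coefficients in $R_\psi$. The two products are primitive, by Proposition \ref{key}(2) and Gauss's lemma. Hence $\psi(x)^{\pm1}\in R_\psi$.
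\end{proof}

\subsection{The proof of Theorem \ref{irreducible}}

We may take $m=1$. Let $E_0\in\Omega$. By the Grunwald--Wang theorem \cite[Ch.\ IX, \S2]{NSW}, there is a character $\psi$ of order $p$ that is unramified at $S$ and ramified at every prime of $S(E_0)\setminus S$. Put $E=E_0E_\psi$, so that $S(E)=S(E_\psi)$, and choose $Q$ as in Proposition \ref{key}.

The rings $\cO[\Gal(E(n)K_n/K)]$ are quotients of $\bA_E$ by ideals tending to zero. For almost all $n$ the image of $\cL_{E(n)}$ in this ring is a non-unit, since $\widehat\cL_E\in J$. Suppose that for almost all $n$ it is a product of two non-units. Taking limits and projecting to $\bA_{E_\psi}$, we obtain $\widehat\cL_{E_\psi}=ab$ with $a$ and $b$ non-units. After interchanging them if necessary, we have $I=\varnothing$ in Lemma \ref{factor}. Then the constant term of $\psi(a)$ is a unit of $R_\psi$, so $a$ is a unit, which is a contradiction.

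So the image is irreducible for almost all $n$, and we take $F=E(n)$ for one such $n$. A factorisation into non-units at a higher layer, or in $\Lambda_F$, would project to one at layer $n$. \qed

\subsection{The proof of Theorem \ref{unique}}

We may assume that $a_Eb_E=\prod_i\cL_{i,E}$ for all $E$. Fix $E$ and choose $Q$ as in Proposition \ref{key}. For each $E'\subseteq E$, Lemma \ref{factor} applied to $\widehat a_{E'}$ and $\widehat b_{E'}$ gives a subset $I(E')$. By coherence, $\widehat a_{E'}$ divides the image of $\widehat a_E$, so reduction to $k_0[[s,t]]$ gives $I(E')\subseteq I(E)$. The same argument for $b$ gives the opposite inclusion. Put $I=I(E)$.

Let $\psi$ be a character of $\cG_E$ with all $\cL_i^\psi$ non-zero. We work over $E_\psi$, apply $\psi$ to everything, and omit both from the notation. By Lemma \ref{relations}(2), the constant terms $\cL_i^\circ(0)\in R_\psi$ are non-zero. Hence so is $a^\circ(0)$, because $a^\circ b^\circ=\prod_i\cL_i^\circ$. By Lemmas \ref{factor} and \ref{relations}(2), the lowest form of $\widehat a|_{t=0}$ is a unit of $R_\psi$ times
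\[ \prod_{i\in I}\Big(\cL_i^\circ(0)\prod_{q\in Q}s_q^{d_{i,q}}\Big). \]
By coherence $a^\circ$ divides $\widehat a|_{t=0}$. Comparing lowest forms shows that $a^\circ(0)$ divides $\prod_{i\in I}\cL_i^\circ(0)$. Putting $y=0$ and using coherence again, we find that $a^\psi$ divides $\prod_{i\in I}\cL_i^\psi$. In the same way $b^\psi$ divides $\prod_{i\notin I}\cL_i^\psi$. Since $a^\psi b^\psi=\prod_i\cL_i^\psi\neq0$, both quotients are units.

Thus for each $E$ some subset $I$ works for all characters of $\cG_E$. There are finitely many subsets and $\Omega$ is directed, so one subset works for every $E$. \qed

\subsection{The proof of Theorem \ref{separation}}

Fix $E$. Choose finitely many $p$-regular elements that distinguish the functions $d_i$, take an active prime of each of these types, and enlarge this set to a set $Q$ satisfying Proposition \ref{key}. By \eqref{div}, $\prod_i\widehat L_{i,E'}$ divides $\prod_i\widehat\cL_{i,E'}$ for each $E'\subseteq E$.

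Lemma \ref{factor} attaches a subset $I_i$ to each $\widehat L_{i,E'}$. These subsets are disjoint, by unique factorisation in $k_0[[s,t]]$. They are non-empty, because $\widehat L_{i,E'}\in J$ by Lemma \ref{relations}(2). Hence $I_i=\{\rho(i)\}$ for a permutation $\rho$.

Let $q\in Q$. The form $\overline\Delta_{\rho(i)}$ is irreducible of degree at least two, so its restriction to $t_q=0$ is non-zero. This restriction has degree $d_{\rho(i),q}$ in $s_q$, and it is divisible by $s_q^{d_{i,q}}$ by Lemma \ref{relations}(1). Thus $d_{i,q}\le d_{\rho(i),q}$, and summing over $i$ gives equality. By the choice of $Q$, the permutation $\rho$ is trivial.

The lowest form of $\widehat L_{i,E'}$ is therefore $x_{E'}\Delta_{i,E'}$ with $x_{E'}\in R_{E',\fp}^\times$. By Lemma \ref{relations}(3), the image of $x_E$ differs from $x_{E'}$ by a unit of $R_{E'}$. Lemma \ref{factor}(2) now gives $\psi(x_E)\in R_\psi^\times$ for every character $\psi$ of $\cG_E$. The localisation of $R_E$ at a height one prime other than $\fp$ is a localisation of some $R_\psi$. So $x_E$ is a unit at every height one prime, and since $R_E$ is Cohen--Macaulay we have $x_E\in R_E^\times$.

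Finally put $t=0$. By Lemma \ref{relations}(2) we obtain $L_{i,E}^\circ(0)\doteq\cL_{i,E}^\circ(0)$ in $R_E$. Putting $y=0$ gives $L_{i,E}\doteq\cL_{i,E}$. \qed

\begin{remark}
Suppose that $\prod_iL_{i,K}$ is non-zero in $\FF[[\Gamma]]$. Then it is enough to know \eqref{div} one character at a time and after inverting $p$, that is, to know that $\prod_iL_i^\psi$ divides $\prod_i\cL_i^\psi$ in $\cO_\psi[[\Gamma]][1/p]$ for all $\psi$. Indeed, $\prod_iL_{i,E}$ is then non-zero in $\FF[[\Gamma]]$, so one can perform Weierstrass division by it over $\cO[\cG_E]$. By the norm relations, the remainder of $\prod_i\cL_{i,E}$ is killed by every character of $\cG_E$, and so is zero.
\end{remark}

\section{Applications to arithmetic}\label{applications}

\subsection{The multiplicative group}

Let $K$ be totally real. Let $\chi:G_K\to\cO^\times$ be a totally odd character of order prime to $p$ that is non-trivial on $G_{K(\mu_p)}$, and let $K_\chi$ be the field it cuts out. Let $S$ consist of the archimedean places, the $p$-adic places and the primes ramified in $K_\chi$. For $F\in\Omega$, the Stickelberger element is
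\[ \Theta_{F,n}=\sum_{\sigma\in\Gal(K_\chi FK_n/K)}\zeta_{S(F)}(0,\sigma)\,\chi(\sigma)^{-1}\,\sigma^{-1}|_{FK_n}\ \in\ \cO[\Gal(FK_n/K)], \]
where $\zeta_{S(F)}(s,\sigma)$ is the partial zeta function with the Euler factors at $S(F)$ removed.

\begin{corollary}
Every field in $\Omega$ is contained in a field $F\in\Omega$ such that $\Theta_{F,n}$ is irreducible for all large $n$. In particular the Deligne--Ribet $p$-adic $L$-function $\varprojlim_n\Theta_{F,n}$ is irreducible in $\Lambda_F$.
\end{corollary}

\begin{proof}
The representation $T=\cO(1)\otimes\chi^{-1}$, with $T_v^+=T$, is critical and satisfies Hypothesis \ref{hyp}. Its local cohomology vanishes at the finite places of $S$ not above $p$, so $C_F(T)=\RG(\cO_{K,S(F)},T_F)$. The minus part of the equivariant Tamagawa number conjecture for abelian CM extensions of $K$ is proved away from $2$ in \cite[Thm.\ B(a)]{BBDS}, using \cite{DK}. Since $\chi\neq\omega$, its $\chi$-component says that the determinant of this complex at the layer $FK_n$ is a unit multiple of $\Theta_{F,n}$. Now apply Theorem \ref{irreducible}.
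\end{proof}

\subsection{Elliptic curves}

Let $A/K$ be an elliptic curve with good ordinary or multiplicative reduction at each $p$-adic place, and suppose that $A[p]$ is absolutely irreducible. Let $K'/K$ be a quadratic extension not contained in $K(A[p])$, with character $\epsilon$. With their usual rank one local submodules, and for suitable $S$, the representations $T=T_p(A)$ and $T\otimes\epsilon$ are critical. By Shapiro's lemma, $\cL_E(T)\cL_E(T\otimes\epsilon)$ is the determinant of the Selmer complex of $A$ over $K'$.

\begin{corollary}
Let $L$ and $L^\epsilon$ be Euler systems of rank zero for $T$ and $T\otimes\epsilon$. If $L_EL^\epsilon_E$ divides $\cL_E(T)\cL_E(T\otimes\epsilon)$ for all $E\in\Omega$, then $L_E\doteq\cL_E(T)$ and $L_E^\epsilon\doteq\cL_E(T\otimes\epsilon)$ for all $E\in\Omega$.
\end{corollary}

\begin{proof}
The image of $G_{K(\mu_p)}$ in $\mathrm{SL}_2(\FF_p)$ is not a $p$-group. Otherwise, being normal, it would act trivially on the irreducible module $A[p]$, and the image of $G_K$ would be abelian. So it contains a non-trivial semisimple element, and such an element has no eigenvalue $1$. A lift of this element to the kernel of $\epsilon$ verifies $(\mathrm H_2)$. An element that fixes $A[p]$ but not $K'$ has $(d_1,d_2)=(2,0)$. Hence $(\mathrm H_1)$ holds and Theorem \ref{separation} applies.
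\end{proof}

Thus an equivariant lower bound for the Selmer group over $K'$ implies the main conjecture over $K$. This is the step for which \cite{SU} appeals to Kato's Euler system when $K=\QQ$. The corollary needs no such system, and $K$ need not be totally real.

\appendix
\section{Results on Selmer complexes}

We use the standard perfectness, base change and duality properties of Galois cohomology complexes, for which see \cite[Chs.\ 4--6]{Nekovar}. Since $p$ is odd, the archimedean places play no role in duality. Let $T$ be one of the $T_i$.

\subsection{Square presentations}

\begin{proposition}\label{square}
The complex $C_E(T)$ is isomorphic to a complex $[\Lambda_E^h\to\Lambda_E^h]$ in degrees one and two. The determinants $\cL_E(T)$ form an Euler system of rank zero.
\end{proposition}

\begin{proof}
The complex is perfect, with amplitude in $[0,3]$. The submodules $T_v^+$ and $T^{I_v}$ are saturated. So, after reduction to $\FF$, its $H^0$ injects into $H^0(K,\overline T)$, and its $H^3$ is a quotient of the dual of $H^0(K,\overline T^*(1))$. Both groups vanish by $(\mathrm H_2)$. A minimal model therefore lies in degrees one and two. The two ranks agree, by the local and global Euler characteristic formulae and the fact that $T$ is critical.

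For $E\subseteq E'$ there is an exact triangle
\[ C_E(T)\to C_{E'}(T)\otimes^{\mathbb L}_{\Lambda_{E'}}\Lambda_E\to\bigoplus_{v\in S(E')\setminus S(E)}[T_E(-1)\xrightarrow{\Fr_v-1}T_E(-1)], \]
whose last term lies in degrees one and two. The middle term is thus represented by a block triangular matrix, and the norm relation follows.
\end{proof}

\subsection{Limits of complexes}\label{limits}

Let $A$ be a quotient of $\bA_{E'}$. Its $n$-th approximation $A_n=A\otimes_{\bA_{E'}}\Lambda_{E'(n)}$ carries a continuous action of $G_K$, and the number of ramified primes is bounded independently of $n$. The global, compactly supported, local and Selmer complexes of $T\otimes A_n$, and the complexes of its Kummer dual, therefore have minimal models of bounded rank. For almost all $n$, the differentials, natural maps, homotopies and duality isomorphisms between these models are given by matrices of fixed size over $A_n$.

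The limits of these matrices define complexes and maps over $A$, which we call the limit complexes. Modulo any fixed power of the maximal ideal $\fm$, they agree with the $n$-th ones for almost all $n$. Exact triangles, base change, global reciprocity and the local and global dualities therefore pass to the limit. When $A$ is a domain we also extend scalars to its fraction field $k$.

\begin{lemma}\label{patch}\leavevmode
\begin{enumerate}
\item The first cohomology of the global limit complex injects into the abstract group cohomology $H^1(\fG,T\otimes A)$. The same holds over $k$, and for the Kummer dual.
\item Let $q$ be an active prime of type $g$, and put $T_q=T^{g=1}\otimes A$. The local limit complex at $q$ is the Koszul complex
\[ T_q\xrightarrow{\,w\mapsto(t_qw,\,s_qw)\,}T_q\oplus T_q\xrightarrow{\,(u,v)\mapsto s_qu-t_qv\,}T_q, \]
and a cocycle $x$ corresponds to the $T_q$-component of $(x(\tau_q),x(\varphi_q))$. If $g\in H$ and $s_q=t_q=0$ in $A$, the local pairing of $x$ with an unramified dual class $x'$ is, up to a fixed sign, $\langle x(\tau_q),x'(\varphi_q)\rangle$.
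\end{enumerate}
\end{lemma}

\begin{proof}
Choose quasi-isomorphisms from the minimal models to the complexes of continuous cochains. An element $x$ of degree one in the limit complex gives cochains $x_n$, and we put $x(g)=\lim x_n(g_n)$ for $g\in\fG$. This is a cocycle if $x$ is. Suppose that it is the coboundary of $w$. For each $j$, the cochain $x_n$ is congruent modulo $\fm^j$ to the coboundary of $w$ for almost all $n$, since otherwise a sequence of exceptions would give a contradiction. Hence $x$ is a coboundary modulo every $\fm^j$, and so is a coboundary. The statement over $k$ follows by clearing denominators. This proves (1).

For (2), work modulo $\fm^j$ and with almost all $n$. The element $g$ acts on $T$ with finite order prime to $p$, and the $g$-stable complement of $T^{g=1}$ has no local cohomology. The cohomology of $T_q$ is computed by the complex attached to the presentation $\varphi\tau\varphi^{-1}=\tau^{f}$ of the tame Galois group, where $f$ is the norm of $q_n$. The second differential of that complex is
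\[ (u,v)\mapsto\big(\varphi-(1+\tau+\dots+\tau^{f-1})\big)u+(1-\tau^f)v. \]
Since $f$ tends to $1$ in $\ZZ_p$, this tends to $s_qu-t_qv$. The last assertion is the limit of the usual formula for the pairing of a tamely ramified class with an unramified one.
\end{proof}

\end{document}
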